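\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}

\title{Topological Complexity and Localization at Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the topological complexity of a simply connected finite complex is the maximum of the topological complexities of its localizations at primes. It is therefore constant on the Mislin genus. The same holds for all the higher topological complexities.
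\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Localization theory \cite{HMR} makes it possible to study a simply connected space $X$ one prime at a time. However, the localizations $X_{(p)}$ do not determine $X$, even when $X$ is a finite complex. The spaces of finite type which have the same localizations as $X$ form its \emph{Mislin genus}. For a numerical invariant, one therefore has to ask whether it can be computed from the $X_{(p)}$, and whether it is at least constant on the genus.

We answer these questions for Farber's topological complexity $\TC=\TC_2$ \cite{Far} and for its higher versions $\TC_r$, due to Rudyak \cite{Rud}. For $r\geqslant 2$, the number $\TC_r(X)$ is the least $n$ such that $X^r$ is covered by $n+1$ open sets, over each of which the diagonal $X\to X^r$ has a homotopy section.

Questions of this kind were first raised for the Lusternik--Schnirelmann category, by Toomer \cite{Too} and McGibbon \cite[Section 8]{McG}; see also \cite[Section 7]{NSS}. Roitberg \cite{Roi} found two infinite complexes in the same genus with different categories. Costoya-Ramos \cite{Cos} showed that, for spaces which are rationally products of odd spheres, the category exceeds the local categories by at most one. For general spaces, there is the following estimate of Cornea.

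\begin{theorem*}(\cite{Cor}) Let $X$ be a simply connected CW complex of finite type and let $m=\sup_p \cat(X_{(p)})$. Then $m\leqslant \cat(X)\leqslant 2m+1$.
\end{theorem*}

Together with Farber's inequalities $\cat\leqslant \TC\leqslant 2\cat$, this gives
$$\TC(X)\leqslant 4\max_p\TC(X_{(p)})+2.$$
We know of no better general bound in the literature. Our main result is that nothing is lost in passing from the localizations to the space.

\begin{theorem*}(Theorem \ref{main} and Corollary \ref{genus}) Let $X$ be a simply connected finite CW complex and let $r\geqslant 2$.
\begin{enumerate}
\item We have $\TC_r(X)=\max_p \TC_r(X_{(p)})$, where $p$ runs through the prime numbers.
\item If $X'$ belongs to the Mislin genus of $X$, then $\TC_r(X')=\TC_r(X)$.
\end{enumerate}
\end{theorem*}

\subsection*{The obstruction to gluing}
By a theorem of Schwarz \cite{Sch}, the inequality $\TC_r(X)\leqslant n$ means that a certain fibration $G_n\to X^r$ has a section. Sections at different primes can be glued only if they agree rationally, and for a general fibration this cannot be arranged.

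For instance, let $h$ and $x$ generate the second cohomology groups of $\mathbb{CP}^2$ and of $K(\Z,2)$. Let $E$ be the homotopy fiber of the map
$$(2x-h)(3x-h)\colon \mathbb{CP}^2\times K(\Z,2)\to K(\Z,4).$$
The fibration $E\to \mathbb{CP}^2$ has a section after localization at any prime, because the equation $(2a-1)(3a-1)=0$ has a solution in every $\Z_{(p)}$. It has no section, because this equation has no solution in $\Z$. We must therefore understand the set of all rational sections of $G_n$.

\subsection*{Rational sections}
This set turns out to be homogeneous.

\begin{theorem*}(Theorem \ref{transitive}) Let $X$ be a simply connected finite CW complex, let $r\geqslant 2$ and let $n\geqslant 1$. Any two sections of the fiberwise rationalization of $G_n\to X^r$ differ, up to homotopy, by a fiber homotopy equivalence which induces the identity on the cohomology of the fiber.
\end{theorem*}

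Such an equivalence is unipotent. Given a set of primes, some power of it, with exponent divisible only by these primes, is defined after localization at this set (Proposition \ref{powers}). B\'ezout's identity then allows us to correct the local sections so that they agree rationally.

\subsection*{The role of the diagonal}
Let $C$ be a finite-dimensional rational model of $X$, so that the multiplication $\mu\colon A=C^{\otimes r}\to C$ is a model of the diagonal. To prove the theorem above, we show that every section identifies the model of $G_n$ with a trivial square-zero extension of $A$.

The main difficulty is that the definition of $\TC_r$ imposes no condition on a section along the diagonal. On the algebraic side, a map from a $C$-module to $A$ need not vanish on the diagonal: for a closed oriented manifold and $r=2$, the Gysin map restricts to the Euler class. The following result shows that this cannot happen for maps of square zero, and these are the maps that we will have to consider.

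\begin{proposition*}(Proposition \ref{square zero}) Let $P$ be a $C$-module and let $\alpha\colon P\to A$ be a morphism in the derived category of $A$. If $\alpha\otimes\alpha=0$, then $\mu\alpha=0$.
\end{proposition*}

\subsection*{Related work}
The comparison between algebra retractions and module retractions in this subject goes back to Hess \cite{Hes}. Rational models of fiberwise joins are studied in \cite{FGKV,Car}. The trace computation in Lemma \ref{trace} is close to the one behind Tamanoi's description of the loop coproduct of a manifold \cite{Tam}, but it does not use Poincar\'e duality. Lemma \ref{Lie powers} is an analogue of the projectivity of Lie powers of relation modules in group theory; see \cite{Sto}. Proposition \ref{powers} is a fiberwise form of a standard argument on self-equivalences \cite{Sul,Wil,Mar}. We prove the last three statements in the form that we need.

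\section*{Notations and conventions}

Throughout the text, $X$ is a \textbf{simply connected finite CW complex}, $r\geqslant 2$ is an integer, and $Y=X^r$. Topological complexity is normalized so that it vanishes on a point.

If $S$ is a set of primes, $\Z_S$ is the ring obtained from $\Z$ by inverting the primes outside $S$, and $X_S$ is the corresponding localization of $X$, taken to be a countable CW complex. An \emph{$S$-number} is a positive integer whose prime factors all lie in $S$. If $G\to Y$ is a fibration with simply connected fiber, $G_S\to Y$ is its fiberwise localization. We write $X_\Q$ and $G_\Q$ when $S$ is empty. An automorphism $w$ of an abelian group is \emph{unipotent} if $w-1$ is nilpotent.

Complexes are graded cohomologically. Algebras are commutative differential graded $\Q$-algebras, and modules are differential graded modules. The derived category of an algebra $R$ is denoted by $\D(R)$, and $V^\vee$ is the $\Q$-linear dual of a complex $V$. Signs written $\pm$ are given by the Koszul rule.

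We fix a finite-dimensional, non-negatively graded model $C$ of $X$ with $C^0=\Q$. Such a model is obtained as the quotient of the minimal model by an acyclic ideal. Its augmentation is denoted by $\varepsilon\in C^\vee$. We put $A=C\otimes_\Q\cdots\otimes_\Q C$, with $r$ factors. We denote by $\mu\colon A\to C$ the multiplication, by $I$ its kernel, and by $e\colon I\to A$ the inclusion. Every $C$-module is regarded as an $A$-module through $\mu$. \textbf{Tensor products of $A$-modules without a subscript are derived tensor products over $A$.}

We use Sullivan's theory in the following form \cite{Sul,BG,FHT}. A fibration over $Y$ with connected fiber of finite type has a model which is an $A$-algebra $B$, and $B\otimes\Q$ computes the rational cohomology of the fiber. Fiber products over $Y$ are modeled by tensor products, and homotopy pushouts by homotopy pullbacks. If the fibers are simply connected, then homotopy classes of maps over $Y$ between fiberwise rationalizations correspond bijectively, and contravariantly, to homotopy classes of maps of $A$-algebras between cofibrant models.

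\section{Preliminaries}

\subsection{Joins and Localization}

\begin{definition}
Let $G_0\to Y$ be the fibration associated to the diagonal $X\to Y$. For $n\geqslant 1$, let $G_n\to Y$ be the fibration associated to the homotopy pushout of
$$G_{n-1}\leftarrow G_{n-1}\times_Y G_0\to G_0.$$
We write $G_n(X)$ when the space has to be specified.
\end{definition}

The fiber of $G_n$ is the join of $n+1$ copies of $(\Omega X)^{r-1}$. It is of finite type, and it is simply connected if $n\geqslant 1$. By \cite{Sch}, we have $\TC_r(X)\leqslant n$ if and only if $G_n\to Y$ has a section. The same criterion applies to $X_S$.

\begin{lemma}\label{local criterion}
Let $n\geqslant 1$ and let $S$ be a set of primes. Then $\TC_r(X_S)\leqslant n$ if and only if $(G_n)_S\to Y$ has a section.
\end{lemma}
\begin{proof}
The map $G_n(X)\to G_n(X_S)$ covers the localization $Y\to Y_S$. On the fibers it localizes homology, so it is a localization there too. Hence $G_n(X_S)$ is a simply connected $S$-local space, and $(G_n)_S$ is its pullback to $Y$. A section of $(G_n)_S$ is thus a lift of $Y\to Y_S$ to $G_n(X_S)$. By the universal property of $Y_S$, such a lift exists if and only if $G_n(X_S)\to Y_S$ has a homotopy section, or equivalently a section.
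\end{proof}

\subsection{Trivial Algebras}\label{trivial algebras}

We recall the standard resolution of a trivial square-zero extension, and the related facts on $C_\infty$-algebras; see \cite[Chapters 10 and 11, Section 13.1]{LV}. These constructions only involve tensor powers and rational representations of the symmetric groups. They are therefore valid for $A$-modules.

\begin{definition}
An $A$-module $M$ is \emph{admissible} if it is semi-free and concentrated in degrees $\geqslant 2$. For such a module and $k\geqslant 1$, we put
$$W_kM=(M[1])^{\otimes k}[-1].$$
We denote by $\pi_k\colon W_kM\to L_kM$ the quotient by the images of the shuffle products.
\end{definition}

We have $L_1M=M$. The projection $\pi_k$ has a natural section, so $L_kM$ is cofibrant. For $k\geqslant 2$, the image of the symmetrizer $\frac{1}{k!}\sum_{\sigma\in\Sigma_k}\sigma$ consists of iterated shuffle products, so it is killed by $\pi_k$.

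Let
$$\T(M)=\Sym_A\Big(\bigoplus_{k\geqslant 1}L_kM\Big),$$
where $L_kM$ is given \emph{weight} $k$. The differential is $d=d_1+d_2$, where $d_1$ is induced by that of $M$ and
\begin{equation}\label{cobar}
d_2\,\pi_k[x_1|\cdots|x_k]=\sum_{0<i<k}\pm\,\pi_i[x_1|\cdots|x_i]\cdot\pi_{k-i}[x_{i+1}|\cdots|x_k].
\end{equation}
This is a cofibrant $A$-algebra, and $d$ preserves the weight. Its parts of weight $0$ and $1$ are $A$ and $M$. \emph{Its parts of weight $\geqslant 2$ are acyclic}, because the commutative operad is Koszul. We denote by $\rho_0\colon \T(M)\to A$ the projection onto weight $0$.

A $C_\infty$-structure on an admissible module $N$ is given by operations $m_k\colon L_kN\to N$ of degree $1$, for $k\geqslant 2$. It is \emph{trivial} if they all vanish. A $C_\infty$-morphism $f\colon M\to N$ is given by components $f_k\colon L_kM\to N$ of degree $0$, for $k\geqslant 1$. It is an \emph{isotopy} if $f_1$ is the identity; isotopies are invertible. Writing $\partial$ for the differential of the complexes of $A$-linear maps, we will use the following facts.

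\begin{enumerate}
\item[(T1)] Let $N$ be the kernel of an augmentation $\rho\colon B\to A$. The morphisms of $A$-algebras $\Phi\colon\T(M)\to B$ with $\rho\Phi=\rho_0$ correspond to the $C_\infty$-morphisms to $N$ from $M$ with its trivial structure.
\item[(T2)] Assume that $m_i=0$ on $N$ for $2\leqslant i<k$. Then $\partial m_k=0$. If $f\colon M\to N$ is a $C_\infty$-morphism and $M$ is trivial, then $m_k\circ L_k(f_1)=\pm\partial f_k$.
\item[(T3)] Assume in addition that $m_k$ is a boundary. Then there is an isotopy, with components only in arities $1$ and $k$, from $N$ to a $C_\infty$-structure whose operations of arity $\leqslant k$ vanish.
\end{enumerate}

\subsection{The Model of the Join}

\begin{proposition}\label{model}
Let $n\geqslant 1$, let $B$ be the minimal relative Sullivan model of $G_n$ over $A$, and let $M=B/A$. Then $M$ is admissible, and there exist
\begin{enumerate}
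\item a $C$-module $P_0$, an admissible $A$-module $P$ and a quasi-isomorphism $P\to P_0$;
\item a morphism of $A$-algebras $\Psi\colon \T(P)\to B$;
\item an isomorphism $M\simeq I^{\otimes(n+1)}[1]$ in $\D(A)$,
\end{enumerate}
such that the map $j\colon P\to M$ induced by $\Psi$ fits into an exact triangle
$$P\xrightarrow{\ j\ } I^{\otimes (n+1)}[1]\xrightarrow{\ 1\otimes e\ } I^{\otimes n}[1].$$
\end{proposition}
\begin{proof}
The fiber of $G_n$ is simply connected, so the generators of $B$ over $A$ have degree $\geqslant 2$. Hence $M$ is admissible.

We construct relative Sullivan models $B_n$ of $G_n$ by induction, each with a morphism of $A$-algebras to $C$. Let $B_0\to C$ be a relative Sullivan model of $\mu$. Given $B_{n-1}$, put $R=B_{n-1}\otimes_AC$. This is an augmented $C$-algebra; write $R=C\oplus\overline R$. The homotopy pullback of $B_{n-1}\to R\leftarrow C$ is
$$\widetilde B=\{(b,\omega,c)\in B_{n-1}\times R[t,dt]\times C\mid \omega(0)=b\otimes 1,\ \omega(1)=1\otimes c\}.$$
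It is a model of $G_n$ and it maps to $C$. We let $B=B_n\to\widetilde B$ be its minimal relative Sullivan model.

The homotopy fiber of $A\to \widetilde B$ is the total fiber of the square obtained by tensoring the arrows $A\to B_{n-1}$ and $A\to C$. It is therefore the tensor product of the homotopy fiber of $A\to B_{n-1}$ with $I$. Under this identification, its map to the homotopy fiber of $A\to B_{n-1}$ is $1\otimes e$. By induction, the map $\widetilde B/A\to B_{n-1}/A$ is identified with
$$1\otimes e\colon I^{\otimes(n+1)}[1]\to I^{\otimes n}[1].$$

The projection $\widetilde B\to B_{n-1}$ is surjective, and its kernel is
$$\{\omega\in C[t,dt]\mid \omega(0)=0\}\ \oplus\ \{\omega\in \overline R[t,dt]\mid \omega(0)=\omega(1)=0\}.$$
The first summand is acyclic. The second contains the $C$-module $P_0=\overline R\,dt$ as a quasi-isomorphic submodule. This gives an exact triangle $P_0\to\widetilde B/A\to B_{n-1}/A$.

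The algebra $R$ models a connected space, so $P_0$ has no cohomology in degrees $<2$. Hence it has an admissible resolution $P\to P_0$. The product of any two elements of $P_0$ vanishes in $\widetilde B$. We thus get a morphism of $A$-algebras $\T(P)\to\widetilde B$ which extends $P\to P_0$ and kills $L_kP$ for $k\geqslant 2$. Since $\T(P)$ is cofibrant, this morphism lifts to $B$ up to homotopy, which gives $\Psi$.
\end{proof}

\section{Modules Supported on the Diagonal}

\subsection{Maps of Square Zero}

Let $D\to C^\vee$ be a semi-free resolution over $C$. Then $H^0(D)=\Q\varepsilon$. For $s\geqslant 1$, we denote by $A_s$ the $s$-fold tensor power of $C$ over $\Q$, so that $A_1=C$ and $A_r=A$. We denote by $D_s$ the $s$-fold tensor power of $D$ over $\Q$, and by $D^{(s)}$ its $s$-fold tensor power over $C$.

The $A_s$-module $D_s$ is semi-free. Since $C$ is finite-dimensional, the map $A_s\to D_s^\vee$ is a quasi-isomorphism. If $P$ is a $C$-module, then $P\otimes_{A_s}D_s=P\otimes_CD^{(s)}$. We therefore have a bijection, natural in $P$,
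\begin{equation}\label{forms}
\operatorname{Hom}_{\D(A_s)}(P,A_s)\simeq H^0(P\otimes_CD^{(s)})^\vee,\qquad \alpha\mapsto\omega_\alpha.
\end{equation}
When $s=1$, the form $\omega_\gamma$ attached to $\gamma\colon P\to C$ is characterized by
\begin{equation}\label{s=1}
(\gamma\otimes_C1)(y)=\omega_\gamma(y)\,\varepsilon\qquad\text{for }y\in H^0(P\otimes_CD).
\end{equation}

\begin{lemma}\label{trace}
Let $P$ be a $C$-module and let $\alpha\colon P\to A$ be a morphism in $\D(A)$. Then $\mu\alpha$ is obtained by restriction of scalars from the morphism $\gamma\colon P\to C$ of $\D(C)$ defined by
$$\omega_\gamma(y)=\chi(X)^{r-1}\,\omega_\alpha(y\otimes\varepsilon\otimes\cdots\otimes\varepsilon).$$
Here $\chi(X)$ is the Euler characteristic, and there are $r-1$ copies of $\varepsilon$.
\end{lemma}
\begin{proof}
We may assume that $P$ is semi-free over $C$. Let $s\geqslant 2$, let $\alpha\colon P\to A_s$ be a morphism in $\D(A_s)$, and let $\mu'\colon A_s\to A_{s-1}$ multiply the last two factors. It suffices to show that $\mu'\alpha$ comes from the morphism of $\D(A_{s-1})$ whose form is
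$$z\mapsto\chi(X)\,\omega_\alpha(z\otimes\varepsilon).$$
The lemma then follows by applying this for $s=r,r-1,\ldots,2$.

The $C$-module $P\otimes_CD^{(s-1)}$ is semi-free, so we may replace the last factor $D$ in \eqref{forms} by $C^\vee$. We can then represent $\omega_\alpha$ by a chain map
$$w\colon P\otimes_CD^{(s-1)}\otimes_CC^\vee\to\Q.$$
Let $(c_i)$ be a homogeneous basis of $C$, with dual basis $(c_i^*)$. The morphism $\alpha$ is represented by the $A_s$-linear chain map
$$P\to D_{s-1}^\vee\otimes_\Q C,\qquad x\mapsto\sum_i\pm\, w(x,-,c_i^*)\otimes c_i.$$
The morphism $\mu'$ is represented by the map $D_{s-1}^\vee\otimes_\Q C\to D_{s-1}^\vee$ given by the action of $C$ on the last factor of $D_{s-1}$. As $w$ is defined on a tensor product over $C$, the composite is
$$x\mapsto w(x,-,\tau),\qquad\text{where }\tau=\sum_i\pm\, c_i\cdot c_i^*\in C^\vee.$$
The form $\tau$ sends $c\in C$ to the supertrace of multiplication by $c$. It has degree $0$, and $C^0=\Q$. Hence $\tau=\chi(X)\varepsilon$.
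\end{proof}

\begin{proposition}\label{square zero}
Let $P$ be a $C$-module and let $\alpha\colon P\to A$ be a morphism in $\D(A)$. If $\alpha\otimes\alpha\colon P\otimes P\to A$ vanishes, then so does $\mu\alpha\colon P\to C$.
\end{proposition}
\begin{proof}
Assume again that $P$ is semi-free over $C$, and let $\gamma$ be given by Lemma \ref{trace}. We will show that $\gamma=0$.

\textbf{Step 1: the canonical map $q\colon P\otimes P\to P\otimes_CP$ has a section in $\D(A)$.}

Let $P'\to P$ be a semi-free resolution over $A$. The algebra $A$ acts on $P'\otimes_AP$ through $\mu$, so $q$ is a morphism of $C$-modules. Regard $C$ as the first factor of $A$. The composite of $C$-linear maps
$$P'\otimes_CP\to P'\otimes_AP\xrightarrow{\ q\ } P\otimes_CP$$
is a quasi-isomorphism, because $P$ is semi-free over $C$. Thus $q$ has a section in $\D(C)$, and hence in $\D(A)$.

\textbf{Step 2: the morphism $\alpha\circ(\gamma\otimes_C1)\colon P\otimes_CP\to A$ vanishes.}

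The unit isomorphism $A\otimes P\to P$ is the composite of $\mu\otimes 1$ with the action map $C\otimes P\to P$. Since $\mu\alpha=\gamma$, the morphism $\alpha\otimes1\colon P\otimes P\to P$ is equal to $(\gamma\otimes_C1)\circ q$. Therefore
$$0=\alpha\otimes\alpha=\alpha\circ(\alpha\otimes 1)=\alpha\circ(\gamma\otimes_C1)\circ q,$$
and we conclude by Step 1.

\textbf{Step 3: conclusion.}

Suppose that $\gamma\neq0$. By Lemma \ref{trace}, there is a class $z\in H^0(P\otimes_CD^{(r-1)})$ with $\omega_\alpha(z\otimes\varepsilon)=1$. Let $y\in H^0(P\otimes_CD)$. Form the product of $y$ and $z$ in
$$H^0(P\otimes_CP\otimes_CD^{(r-1)}\otimes_CD),$$
with $y$ occupying the first and the last factor. By \eqref{s=1}, applying $\gamma$ to the first factor sends this product to $\omega_\gamma(y)\,z\otimes\varepsilon$. The form attached to $\alpha\circ(\gamma\otimes_C1)$ therefore takes the value $\omega_\gamma(y)$ on it. By Step 2, this value is zero. As $y$ is arbitrary, we get $\gamma=0$, a contradiction.
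\end{proof}

\subsection{Augmentations of Trivial Algebras}

\begin{proposition}\label{augmentations}
Let $P$ be an admissible $A$-module with a quasi-isomorphism $P\to P_0$ to a $C$-module. Let $\rho\colon\T(P)\to A$ be a morphism of $A$-algebras. Then there is an automorphism $v$ of the $A$-algebra $\T(P)$ such that $\rho v=\rho_0$, and such that $v(x)-x\in A$ for all $x\in P$.
\end{proposition}
\begin{proof}
Write $L_k$ and $W_k$ for $L_kP$ and $W_kP$. Let $k\geqslant 1$ and assume that $\rho$ vanishes on $L_i$ for $i<k$. By \eqref{cobar}, the restriction $\alpha\colon L_k\to A$ of $\rho$ is then a chain map. We will modify $\rho$ so that it also vanishes on $L_k$.

\textbf{Step 1: the map $\alpha$ is homotopic to a map with values in $I$.}

Put $\widetilde\alpha=\alpha\pi_k$. Apply $\rho$ to \eqref{cobar} in weight $2k$. Every term but the middle one contains a factor of weight $<k$, and so vanishes. Under the identification $W_{2k}=(W_k\otimes W_k)[1]$, the map $\rho\pi_{2k}$ is thus, up to sign, a null-homotopy of
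$$\widetilde\alpha\otimes\widetilde\alpha\colon W_k\otimes W_k\to A.$$
Replacing one factor $P$ by $P_0$ shows that $W_k$ is quasi-isomorphic to a $C$-module. By Proposition \ref{square zero}, we have $\mu\widetilde\alpha=0$ in $\D(A)$. Since $\pi_k$ has a section, $\mu\alpha=0$ in $\D(A)$ as well.

The module $L_k$ is cofibrant and $\mu$ is surjective. We can therefore choose a null-homotopy of $\mu\alpha$ and lift it to $A$. This gives
$$\alpha=\beta+\partial h,$$
where $\beta\colon L_k\to I$ is a chain map and $h\colon L_k\to A$ has degree $-1$.

\textbf{Step 2: the map $\alpha$ extends to a derivation.}

We claim that there is an $A$-linear derivation $\theta$ of $\T(P)$, of degree $0$, which commutes with $d$, lowers the weight by $k$, and agrees with $\alpha$ on $L_k$.

Extend $h$ to a derivation $H$ which vanishes on the other $L_i$. The commutator $[d,H]$ lowers the weight by $k$ and agrees with $\partial h$ on $L_k$. So it suffices to prove the claim for $\beta$.

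Set $\theta=0$ on $L_i$ for $i<k$, and $\theta=\beta$ on $L_k$. Let $l>k$, and suppose that $\theta$ has been defined, and commutes with $d$, on the subalgebra generated by the $L_i$ with $i<l$. Then $\theta d_2$ is a cycle of degree $1$ in the complex of $A$-linear maps from $L_l$ to the part of weight $l-k$ of $\T(P)$. We can extend $\theta$ to $L_l$ as soon as this cycle is a boundary.

If $l-k\geqslant 2$, the target is acyclic, so the cycle is a boundary. If $l-k=1$, the target is $P$, and \eqref{cobar} shows that $\theta d_2$ takes its values in $\beta(L_k)\cdot P\subseteq I\cdot P$. Since $I\cdot P_0=0$, the composite of $\theta d_2$ with the quasi-isomorphism $P\to P_0$ is zero. As $L_l$ is cofibrant, the cycle is again a boundary. The claim follows by induction on $l$.

\textbf{Step 3: conclusion.}

The derivation $\theta$ lowers the weight, so it is locally nilpotent, and $v_k=\exp(-\theta)$ is an automorphism of the $A$-algebra $\T(P)$. It is the identity in weights $<k$, and it sends $x\in L_k$ to $x-\alpha(x)$. Thus $\rho v_k$ vanishes on $L_i$ for $i\leqslant k$.

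We apply this construction successively for $k=1,2,\ldots$. On the elements of weight $\leqslant l$, the composites $v_1v_2\cdots v_k$ are independent of $k\geqslant l$. They define an endomorphism $v$ of the $A$-algebra $\T(P)$ with $\rho v=\rho_0$. The map $v-\id$ lowers the weight filtration, so $v$ is an automorphism, and $v(x)-x\in A$ for $x\in P$.
\end{proof}

\section{Rational Sections of the Join}

In this section we fix $n\geqslant 1$ and keep the notations $B$, $M$, $P$, $\Psi$ and $j$ of Proposition \ref{model}.

\subsection{Lie Powers}

\begin{lemma}\label{permutations}
Let $l\geqslant 2$. The morphism $e_a\colon I^{\otimes l}\to I^{\otimes(l-1)}$ of $\D(A)$ which applies $e$ to the $a$-th factor does not depend on $a$. It satisfies $e_a\sigma=e_a$ for every permutation $\sigma$ of the factors.
\end{lemma}
\begin{proof}
Both $e\otimes1$ and $1\otimes e\colon I\otimes I\to I$ are induced by the multiplication of the ideal $I$. Hence $e_a=e_{a+1}$. If $\sigma$ is the transposition $(a,a+1)$, then $e_a\sigma=e_{a+1}$ by naturality of the symmetry. These transpositions generate the symmetric group.
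\end{proof}

\begin{lemma}\label{Lie powers}
For every $k\geqslant 2$, the morphism $L_k(j)\colon L_kP\to L_kM$ has a section in $\D(A)$.
\end{lemma}
\begin{proof}
Put $U=P[1]$, $V=M[1]\simeq I^{\otimes(n+1)}[2]$ and $V'=I^{\otimes n}[2]$. By Proposition \ref{model}, we have an exact triangle
$$U\xrightarrow{\ j\ }V\xrightarrow{\ \delta\ }V',\qquad\delta=1\otimes e.$$

Let $\sigma\in\Sigma_k$. Since the shift is even, $\sigma$ acts on $V^{\otimes k}$ by a permutation of the $k(n+1)$ factors $I$, with no additional sign. Lemma \ref{permutations} gives $(\delta\otimes1)\circ(1-\sigma)=0$. Therefore $1-\sigma$ factors through
$$j\otimes 1\colon U\otimes V^{\otimes(k-1)}\to V^{\otimes k}.$$

Next, $U$ is quasi-isomorphic to a $C$-module, so the map $U\to U\otimes C$ has a retraction. Hence $U\otimes e=0$. It follows that $U\otimes\delta=0$, and so $U\otimes j\colon U\otimes U\to U\otimes V$ has a section. Applying this to each of the last $k-1$ factors in turn, we see that $U^{\otimes k}\to U\otimes V^{\otimes(k-1)}$ has a section. Thus $1-\sigma$ factors through $j^{\otimes k}$.

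Averaging over $\sigma$, we obtain $g\colon W_kM\to W_kP$ in $\D(A)$ such that
$$W_k(j)\circ g=1-\frac1{k!}\sum_{\sigma\in\Sigma_k}\sigma.$$
The projection $\pi_k$ kills the image of the symmetrizer, so
$$L_k(j)\circ\pi_k\circ g=\pi_k\circ W_k(j)\circ g=\pi_k.$$
Composing with a section of $\pi_k\colon W_kM\to L_kM$ gives the result.
\end{proof}

\subsection{Transitivity}

\begin{proposition}\label{triviality}
Let $\rho\colon B\to A$ be a morphism of $A$-algebras. There is a quasi-isomorphism of $A$-algebras $\Phi_\rho\colon\T(M)\to B$ such that $\rho\Phi_\rho=\rho_0$, and such that the composite
$$M\to\T(M)\xrightarrow{\ \Phi_\rho\ }B\to B/A=M$$
is the identity.
\end{proposition}
\begin{proof}
The projection identifies $N=\ker\rho$ with $M$ as an $A$-module. Apply Proposition \ref{augmentations} to $\rho\Psi$. We get a morphism $\Psi v\colon\T(P)\to B$ with $\rho\Psi v=\rho_0$, which still induces $j\colon P\to M$. By (T1), it corresponds to a $C_\infty$-morphism $f\colon P\to N$, where $P$ is trivial and $f_1=j$.

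We show that $N$ is isotopic to the trivial structure. Let $k\geqslant2$. Suppose that, after an isotopy, the operations $m_i$ of $N$ vanish for $2\leqslant i<k$. Composing $f$ with this isotopy does not change $f_1$. By (T2), the operation $m_k$ is a cycle and $m_k\circ L_k(j)$ is a boundary. By Lemma \ref{Lie powers}, the morphism $m_k\colon L_kN\to N[1]$ vanishes in $\D(A)$. Since $L_kN$ is cofibrant, $m_k$ is a boundary. By (T3), a further isotopy makes it vanish.

The isotopy used at stage $k$ has no components in the arities strictly between $1$ and $k$. The composites of these isotopies therefore stabilize in each arity. Their limit is an isotopy from $N$ to the trivial structure. By (T1), its inverse defines a morphism $\Phi_\rho$ satisfying the two required identities. Finally, $A\oplus M\to\T(M)$ is a quasi-isomorphism, and its composite with $\Phi_\rho$ is an isomorphism of modules. Hence $\Phi_\rho$ is a quasi-isomorphism.
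\end{proof}

\begin{theorem}\label{transitive}
Let $n\geqslant 1$, let $F$ be the fiber of $G_n\to Y$, and let $s$ and $s'$ be sections of $(G_n)_\Q\to Y$. There is a self-equivalence $u$ of $(G_n)_\Q$ over $Y$ such that
\begin{enumerate}
\item the sections $us$ and $s'$ are homotopic over $Y$;
\item $u$ acts as the identity on $H^*(F;\Q)$, and unipotently on each $\pi_i(F)\otimes\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Represent $s$ and $s'$ by morphisms of $A$-algebras $\rho,\rho'\colon B\to A$. In the homotopy category of $A$-algebras, put $\varphi=\Phi_\rho\Phi_{\rho'}^{-1}$. Then
$$\rho\varphi=\rho_0\Phi_{\rho'}^{-1}=\rho'.$$
So the corresponding self-equivalence $u$ satisfies (1).

By Proposition \ref{triviality}, $\varphi$ induces the identity of $M$ in $\D(A)$. The reduced rational cohomology of $F$ is the cohomology of $M\otimes\Q$, so $u$ acts as the identity on it. A self-equivalence of a simply connected rational space of finite type which is the identity on cohomology is unipotent on homotopy groups \cite[Section 6]{Sul}. This proves (2).
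\end{proof}

\section{The Local--Global Principle}

\subsection{Powers of Unipotent Equivalences}

\begin{lemma}\label{binomial}
Let $S$ be a set of primes, let $w$ be a unipotent automorphism of an abelian group, and let $b$ be an $S$-number. There is an $S$-number $k$ such that both $w^k-1$ and $1+w+\cdots+w^{k-1}$ belong to $b\,\Z[w]$.
\end{lemma}
\begin{proof}
Let $\nu=w-1$, and choose $c$ with $\nu^c=0$. We have
$$1+w+\cdots+w^{k-1}=\sum_{i=1}^{c}\binom ki\nu^{i-1},$$
and $w^k-1$ is the product of this operator with $\nu$. The $p$-adic valuation of $\binom ki$ is at least $v_p(k)-v_p(i)$. A large enough power of $b$ is thus a suitable $k$.
\end{proof}

\begin{proposition}\label{powers}
Let $E\to Y$ be a fibration whose fiber $F$ is simply connected and has finitely many non-zero homotopy groups, all finitely generated. Let $u$ be a self-equivalence of $E_\Q$ over $Y$ which is unipotent on each $\pi_i(F)\otimes\Q$, and let $S$ be a set of primes. Then there is an $S$-number $k$ such that $u^k$ is homotopic over $Y$ to the rationalization of a self-equivalence of $E_S$ over $Y$.
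\end{proposition}
\begin{proof}
Let $\cdots\to E^2\to E^1=Y$ be the fiberwise Postnikov tower of $E_S$. Its stages are simply connected. Hence $E^i\to E^{i-1}$ is a principal fibration with fiber $K(\pi,i)$, where $\pi=\pi_i(F)\otimes\Z_S$. Let $\kappa\in H^{i+1}(E^{i-1};\pi)$ be its class. The groups $H^l(E^{i-1};\pi)$ are finitely generated $\Z_S$-modules, and tensoring them with $\Q$ gives the corresponding groups for $E_\Q$.

Let $\mathcal A_i$ be the group of homotopy classes over $Y$ of self-equivalences of $E^i$. The classification of principal fibrations gives an exact sequence
$$H^i(E^{i-1};\pi)\xrightarrow{\ \lambda\mapsto t_\lambda\ }\mathcal A_i\to\mathcal A_{i-1}\times\Aut(\pi).$$
The image of the second map is the stabilizer of $\kappa$. The equivalence $t_\lambda$ is the translation by $\lambda$, and conjugation by $g\in\mathcal A_i$ sends $t_\lambda$ to $t_{g\cdot\lambda}$. There is a compatible sequence for $E_\Q$.

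We prove by induction on $i$ that, after replacing $u$ by its power by an $S$-number, the $i$-th stage of $u$ comes from an element of $\mathcal A_i$ which is unipotent on the homotopy groups of the fiber of $E^i\to Y$. There is nothing to prove for $i=1$. Let $f\in\mathcal A_{i-1}$ be such an element at stage $i-1$. Being unipotent on the homotopy groups of the fiber, it is unipotent on its homology groups \cite[Section II.2]{HMR}. By the Serre spectral sequence, it is unipotent on each $H^l(E^{i-1};\pi)$. We now use Lemma \ref{binomial} three times. Each time, we replace $u$ and the automorphisms already chosen by their powers.

First, write $\pi$ as the direct sum of its torsion subgroup and of a free $\Z_S$-module $\Lambda$. As $u$ is unipotent on $\Lambda\otimes\Q$, there is an $S$-number $b$ with $b\,\Z[u]\Lambda\subseteq\Lambda$. After passing to a power, $u$ therefore restricts to a unipotent automorphism of $\Lambda$. Extend it by the identity on the torsion subgroup to get a unipotent automorphism $\phi$ of $\pi$.

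Second, the pair $w=(f,\phi)$ acts unipotently on each $H^l(E^{i-1};\pi)$. Its rationalization comes from $u$, so it fixes the rationalization of $\kappa$. Thus $(w-1)\kappa$ is a torsion element of a $\Z_S$-module, and is killed by an $S$-number. Since
$$(w^k-1)\kappa=(1+w+\cdots+w^{k-1})(w-1)\kappa,$$
we may assume, after passing to a power, that $w$ fixes $\kappa$. Choose a lift $g\in\mathcal A_i$ of $w$.

Third, the $i$-th stage of $u$ is now of the form $t_\lambda g_\Q$, with $\lambda\in H^i(E^{i-1};\pi)\otimes\Q$. Its $k$-th power is $t_{\lambda'}g_\Q^k$, where
$$\lambda'=(1+w+\cdots+w^{k-1})\lambda.$$
Some multiple of $\lambda$ by an $S$-number comes from $H^i(E^{i-1};\pi)$. Hence, for a suitable $S$-number $k$, the class $\lambda'$ comes from a class $\lambda''\in H^i(E^{i-1};\pi)$. The element $t_{\lambda''}g^k$ of $\mathcal A_i$ acts by $f^k$ and $\phi^k$ on the homotopy groups of the fiber, so it completes the induction.
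\end{proof}

\subsection{Gluing Sections}

\begin{proposition}\label{gluing}
Let $n\geqslant1$, let $G=G_n$, and let $S$ and $S'$ be disjoint sets of primes. If $G_S\to Y$ and $G_{S'}\to Y$ have sections, then so does $G_{S\cup S'}\to Y$.
\end{proposition}
\begin{proof}
Let $s$ and $s'$ be the given sections. Theorem \ref{transitive} provides a self-equivalence $u$ of $G_\Q$, unipotent on the homotopy groups of the fiber, such that $us_\Q\simeq s'_\Q$.

Let $E\to Y$ be the fiberwise Postnikov section of $G$ which retains the homotopy groups of the fiber in degrees $\leqslant\dim Y$. By obstruction theory, every section of $E_{S\cup S'}$ lifts to $G_{S\cup S'}$. It is therefore enough to construct a section of $E_{S\cup S'}$. We keep the notations $s$,~$s'$ and $u$ for the maps induced on the localizations of $E$.

By Proposition \ref{powers}, there are an $S$-number $k$, an $S'$-number $k'$, and self-equivalences $g$ of $E_S$ and $g'$ of $E_{S'}$, whose rationalizations are $u^k$ and $u^{k'}$. The integers $k$ and $k'$ are coprime. Choose integers $a$ and $a'$ with $ak=a'k'+1$. Over $Y$, we then have homotopies
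$$(g^as)_\Q\simeq u^{a'k'}us_\Q\simeq u^{a'k'}s'_\Q\simeq \big((g')^{a'}s'\big)_\Q.$$

The sequence $0\to\Z_{S\cup S'}\to\Z_S\oplus\Z_{S'}\to\Q\to0$ is exact. Comparing the homotopy groups of the fibers, we see that $E_{S\cup S'}$ is the homotopy pullback of $E_S\to E_\Q\leftarrow E_{S'}$. The sections $g^as$ and $(g')^{a'}s'$, together with the homotopy above, give a section of this pullback.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a simply connected finite CW complex and let $r\geqslant2$. Then
$$\TC_r(X)=\max_p\TC_r(X_{(p)}).$$
\end{theorem}
\begin{proof}
The invariant $\TC_r$ vanishes exactly on contractible spaces, and $X$ is contractible if and only if all the $X_{(p)}$ are. So we may assume that both sides are positive. A section of $G_n$ induces a section of each of its localizations. By Lemma \ref{local criterion}, we thus have $\TC_r(X_{(p)})\leqslant\TC_r(X)$ for all $p$.

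Conversely, let $n=\max_p\TC_r(X_{(p)})$ and let $G=G_n$. By Lemma \ref{local criterion}, each $G_{\{p\}}$ has a section, and hence so does $G_\Q$. Let $S_i$ be the set of primes larger than $i$. The space $G_\Q$ is equivalent over $Y$ to the mapping telescope of
$$G_{S_1}\to G_{S_2}\to\cdots.$$
As $Y$ is compact, a homotopy section of this telescope factors through a finite stage. Hence $G_{S_i}$ has a section for some $i$.

Only finitely many primes lie outside $S_i$. Adding them one at a time by means of Proposition \ref{gluing}, we obtain a section of $G$. Therefore $\TC_r(X)\leqslant n$.
\end{proof}

\begin{corollary}\label{genus}
Let $X$ be a simply connected finite CW complex. Let $X'$ be a nilpotent CW complex of finite type such that $X'_{(p)}\simeq X_{(p)}$ for every prime $p$. Then $\TC_r(X')=\TC_r(X)$ for all $r\geqslant2$.
\end{corollary}
\begin{proof}
A nilpotent group whose localizations at all primes are trivial is trivial. So $X'$ is simply connected, and its homology vanishes above the dimension of $X$. Being of finite type, it has the homotopy type of a finite complex. We can thus apply Theorem \ref{main} to both $X$ and $X'$.
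\end{proof}

\begin{remark}
Theorem \ref{main} does not extend to nilpotent finite complexes. Indeed, we have $\TC(S^1)=1$. On the other hand, the localization of $S^1$ at $p$ is $K(\Z_{(p)},1)$, and the group $\Z_{(p)}$ has cohomological dimension $2$. The category of this space, and therefore its topological complexity, is at least $2$.
\end{remark}

\end{document}
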